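\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title[$L^1$--Stability of Supersonic Vortex Sheets]
{A Simple Proof of the $L^1$--Stability of\\ Steady Supersonic Vortex Sheets
and Entropy Waves\\ over Lipschitz Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Chen and Kukreja that a strong vortex
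sheet/entropy wave in a two-dimensional steady supersonic Euler flow over a
Lipschitz wall is $L^1$--stable under small $BV$ perturbations. In Lagrangian
coordinates, the sheet is a straight line whose position is the mass flux beneath
it. The Munk--Prim symmetry of the Euler equations allows us to give two flows the
same mass flux, so that their sheets coincide. Only nearby states then have to be
compared, and one linear reflection estimate controls both the Glimm functional and
the Lyapunov functional. We obtain global existence, convergence of front tracking
to a unique limit, $L^1$--Lipschitz dependence in the physical plane with a constant
uniform in the flow direction, and uniqueness among viscosity solutions.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with strong characteristic discontinuities in steady supersonic
flows of a polytropic gas over a wall. The velocity $(u,v)$, pressure $p$, and
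density $\rho$ form a state $U$, which obeys the Euler system
\begin{equation}\label{euler}
W(U)_x+H(U)_y=0,
\end{equation}
\[
W=(\rho u,\ \rho u^2+p,\ \rho uv,\ \rho uB),\qquad
H=(\rho v,\ \rho uv,\ \rho v^2+p,\ \rho vB).
\]
Here $B=\frac12(u^2+v^2)+\frac{c^2}{\gamma-1}$, $c=\sqrt{\gamma p/\rho}$, and
$\gamma>1$. The Mach number is $M=\sqrt{u^2+v^2}/c$, and the entropy is
$S=\ln(p\rho^{-\gamma})$ up to normalization. We fix two distinct supersonic states
\[
U_\ell=(u_\ell,0,p_0,\rho_\ell),\qquad u_\ell>c_\ell,\qquad \ell\in\{b,a\}.
\]
Placed below and above a horizontal line, they form a straight vortex sheet/entropy
wave, called the \emph{sheet} for short. Its strength is arbitrary.

Chen--Zhang--Zhu \cite{CZZ} constructed global $BV$ perturbations of this flow over
Lipschitz walls, using the fact that the sheet reflects weak waves with a
coefficient of modulus less than one. Chen--Kukreja \cite{CK} allowed the incoming
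flow to vary and established existence, $L^1$--stability, and uniqueness. Their
proof adapts the functional of Liu--Yang \cite{LY} and Bressan--Liu--Yang
\cite{BLY}, as had been done for strong shocks in \cite{LT,CL}. Our purpose is to
prove their results, Theorems 3.1, 6.1, and 7.1 of \cite{CK}, more simply. They
carry the same numbers below.

The boundary and initial data are as follows.
\begin{itemize}
\item[(i)] The wall is $y=g(x)$, $x\ge0$, with $g$ Lipschitz and $g(0)=0$. Its
slope $\omega=g'$, taken right-continuous, satisfies
\begin{equation}\label{wall}
|\omega(0)|+\TV(\omega)\le\delta .
\end{equation}
\item[(ii)] The incoming flow $\overline U$ belongs to the set $\D_\delta$ of
functions on $(0,\infty)$ for which there is $y_*>0$ such that
$\overline U-U_b\mathbf 1_{(0,y_*)}-U_a\mathbf 1_{(y_*,\infty)}$ is integrable and
has total variation at most $\delta$.
\end{itemize}
In $\Omega=\{x>0,\ y>g(x)\}$, we solve \eqref{euler} with
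\begin{equation}\label{ibc}
U|_{x=0}=\overline U,\qquad v=\omega u\quad\text{on } y=g(x).
\end{equation}
We write $U(x)$ for the \emph{profile} $y\mapsto U(x,g(x)+y)$, and $\|\cdot\|$ for
the norm of $L^1(0,\infty)$.

\begin{definition}
An \emph{entropy solution} is a bounded, locally $BV$ weak solution of
\eqref{euler} whose traces satisfy \eqref{ibc} and for which
$(\rho uS)_x+(\rho vS)_y\ge0$ in distributions, up to the wall.
\end{definition}

The main assertion (Theorem \ref{main}) is that, for small $\delta$, front tracking
selects one entropy solution for each incoming flow, and that any two of these
satisfy
\[
\|U(x)-V(x)\|\le C\|\overline U-\overline V\|\qquad\text{for all }x\ge0.
\]
The two sheets may start at different heights, and $C$ does not depend on these
heights.

The chief difficulty in \cite{CK} is the region between the two sheets, where $U$
and $V$ are far apart. It requires its own weights, and separate estimates at the
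lower sheet, at the upper sheet, and at every weak wave in between. We remove this
region. With the stream function as a coordinate, the sheet becomes the line $z=m$,
where $m$ is the mass flux beneath it. The substitution
\begin{equation}\label{MP}
(u,v,p,\rho)\longmapsto(u/k,\ v/k,\ p,\ k^2\rho),
\end{equation}
\emph{applied only beneath the sheet}, takes solutions to solutions and changes $m$
into $km$. For $k$ near $1$, it moves the solution by $O(|km-m|)$ in $L^1$,
uniformly in $x$. It is therefore enough to compare flows with the same $m$. In
these coordinates, moreover, all contact waves have speed zero, so they contribute
nothing to the Lyapunov estimates at the wall or at the sheet. We also store the
errors of the scheme in jumps of speed zero, so that no non-physical front has to
cross the sheet.

Most of the tools are known. Symmetry \eqref{MP} is a case of the substitution
principle of Munk--Prim \cite{MP}. Lagrangian coordinates for weak solutions go back
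to Wagner \cite{W}, and were used for piecewise smooth supersonic contacts in
\cite{HKWX}. The work closest in method is Chen--Kukreja--Yuan \cite{CKY}, where
$L^1$--stability is proved in Lagrangian coordinates for one supersonic layer
bounded by a static gas. See also \cite{CS,CG} for two immiscible fluids with a
fixed mass between the interfaces. Our scheme combines generation orders and the
removal of late generations \cite{B92,R} with the stationary composite waves of
Amadori--Baiti--Corli--Dal Santo \cite{ABCD}. The two functionals are those of
\cite{G} and \cite{BLY}, with unequal weights for incident and reflected waves as in
\cite{CZZ,CK}. The uniqueness argument is Bressan's \cite{B95,B00}. Our contribution
is the reduction to a common sheet and the resulting shorter proof. From the theory
of conservation laws, we assume only the classical local facts recalled in \S2.2. In
particular, the interaction estimates and the weak-wave estimate of \cite{BLY} are
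proved here.

The paper is arranged as follows. In \S2, we introduce the Lagrangian system and the
reflection estimate. In \S3, we construct approximate solutions and prove existence.
The Lyapunov functional for a common sheet is defined in \S4 and estimated in \S5.
In \S6, we use \eqref{MP} to prove the main theorem. Uniqueness is treated in \S7.

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $\gamma$, $U_b$, and
$U_a$. We apply our results finitely many times with $C\delta$ in place of $\delta$,
and take $\delta$ small enough for this. We often call $x$ the time.

\section{The Euler Equations in Lagrangian Coordinates: Waves and Reflections}

Put $w=v/u$ and $\tau=1/(\rho u)$. From now on, states are written in the
coordinates
\[
(p,\ w,\ \ln u,\ \ln\rho),
\]
and $\pi$ is the projection onto $(p,w)$. All states lie in small disjoint
neighborhoods of $U_b$ and $U_a$, so this changes distances and $\delta$ only by
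bounded factors. A jump $[f]=f^+-f^-$ is the value above minus the value below.

\subsection{The Lagrangian transformation}
For a profile $U\in\D_\delta$, let $\psi(y)=\int_0^y\rho u$. Its \emph{Lagrangian
profile} is $Z=U\circ\psi^{-1}\in\D_\delta$, which has its sheet at the \emph{mass
flux} $m=\psi(y_*)$. We recover $U$ from $Z$ by $\psi^{-1}(z)=\int_0^z\tau(Z)$. The
Lagrangian problem, posed on $z>0$, is
\begin{equation}\label{lag}
\mathcal W(Z)_x+\mathcal H(Z)_z=0,\qquad S(Z)_x\ge0,\qquad w|_{z=0}=\omega,
\end{equation}
\[
\mathcal W=(\tau,\ u+p\tau,\ v,\ B),\qquad \mathcal H=(-w,\ -pw,\ p,\ 0).
\]
Note that $\mathcal H$ depends only on $\pi Z$.

\begin{lemma}\label{transform}
{\rm(a)} For two profiles in $\D_\delta$,
\begin{equation}\label{equiv}
C^{-1}\|U-\tilde U\|\le\|Z-\tilde Z\|\le C\|U-\tilde U\|,\qquad
|m-\tilde m|\le C\|Z-\tilde Z\|.
\end{equation}
{\rm(b)} If $x\mapsto Z(x)\in\D_\delta$ is $L^1$--Lipschitz and solves \eqref{lag},
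then the corresponding profiles $U(x)$ form an entropy solution.
\end{lemma}

\begin{proof}
(a) We have $\|U-\tilde U\|\le C\|Z-\tilde Z\|
+\|\tilde Z\circ\psi-\tilde Z\circ\tilde\psi\|$. The last integrand is at most the
variation of $\tilde Z$ between $\psi(y)$ and $\tilde\psi(y)$. A point $z$ lies
between these values exactly when $y$ lies between $\psi^{-1}(z)$ and
$\tilde\psi^{-1}(z)$. By Fubini's theorem, the last term is at most
\[
\TV(\tilde Z)\sup|\psi^{-1}-\tilde\psi^{-1}|\le C\|\tau(Z)-\tau(\tilde Z)\|.
\]
The reverse inequality is symmetric. Finally, $|Z-\tilde Z|\ge C^{-1}$ between $m$
and $\tilde m$.

(b) Let $Y(x,z)=g(x)+\int_0^z\tau$. The first equation and the boundary condition in
\eqref{lag} give $(Y_x,Y_z)=(w,\tau)$. Hence $(x,z)\mapsto(x,Y)$ is bi-Lipschitz
onto $\Omega$. For bounded $f_1,f_2$, a test function $\phi$, and
$\hat\phi=\phi(x,Y)$, the chain rule gives
\[
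\iint(f_1\phi_x+f_2\phi_y)\dd y\dd x
=\iint\big(\tau f_1\hat\phi_x+(f_2-wf_1)\hat\phi_z\big)\dd z\dd x .
\]
For the four Euler equations and the entropy, the pairs $(\tau f_1,f_2-wf_1)$ are
$(1,0)$, $(u+p\tau,-pw)$, $(v,p)$, $(B,0)$, and $(S,0)$. This proves \eqref{euler}
and the entropy inequality. The latter holds up to the wall because its flux in $z$
is zero.
\end{proof}

\subsection{Nonlinear waves and Riemann problems}
The map $\mathcal W$ is invertible near each $U_\ell$. Indeed, ${\rm d}\mathcal W=0$
there forces ${\rm d}v={\rm d}S=0$, ${\rm d}u=-\tau\,{\rm d}p$, and
$(u^2-c^2)\,{\rm d}\rho=0$. The characteristic speeds, which are the images of the
flow direction and the two Mach directions, are
\[
\lambda_2=0\ \ (\text{double}),\qquad
w+\tau\lambda_{1,3}=\tan\big(\arctan w\mp\arcsin M^{-1}\big),
\qquad\lambda_1<0<\lambda_3 .
\]
For $j=1,3$, normalize the eigenvector $r_j$ by ${\rm d}p=j-2$. From $v_x+p_z=0$,
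\begin{equation}\label{eig}
\pi r_1(U_\ell)=(-1,\beta_\ell),\qquad \pi r_3(U_\ell)=(1,\beta_\ell),\qquad
\beta_\ell=\frac{\sqrt{M_\ell^2-1}}{\rho_\ell u_\ell^2}>0 .
\end{equation}
Along $r_j$, both $S$ and $B$ are constant, so $M$ decreases as $p$ increases. Also,
${\rm d}w=-\lambda_j\,{\rm d}\tau$. Thus
$\tau\,{\rm d}\lambda_j={\rm d}(w+\tau\lambda_j)>0$, and these two fields are
genuinely nonlinear.

We use the following classical facts \cite{Lax,B00,CF}, for $j=1,3$. Through each
lower state $Z$ pass a smooth Hugoniot curve $S_j(\sigma)Z$ and a smooth rarefaction
curve, which we parametrize by the \emph{strength} $\sigma=(j-2)[p]$. They differ by
$O(|\sigma|^3)$. The Rankine--Hugoniot speed is smooth, and
\[
s_j(\sigma,Z)=\lambda_j(Z)+\tfrac12\sigma\, r_j\cdot\nabla\lambda_j(Z)+O(\sigma^2).
\]
By the symmetry of the jump conditions, $S_j(-\sigma)$ undoes $S_j(\sigma)$, with
the same speed. The wave curve $T_j(\sigma)Z$ is the Hugoniot curve for $\sigma\le0$
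and the rarefaction curve for $\sigma\ge0$. It is $C^2$ in $(\sigma,Z)$. The entropy
increases downstream across the shocks $\sigma<0$, and is constant across
rarefactions.

For the contact field, put $S_2(\xi)Z=Z+(0,0,\xi)$ for $\xi\in\R^2$, and $s_2=0$. We
fix $\Lambda$ larger than the moduli of all the speeds.

Let each of $Z^-$ and $Z^+$ be near one of the background states, and let $d\in\R^2$
be small. By \eqref{eig} and the implicit function theorem, the equation
\begin{equation}\label{RP}
Z^+=T_3(\sigma_3)\big(T_1(\sigma_1)Z^-+(d,\xi)\big)
\end{equation}
has a unique solution $(\sigma_1,\xi,\sigma_3)$ with $\sigma_1$ and $\sigma_3$ small,
and this solution is $C^2$ in the data. For $d=0$, it is the Riemann solution. We
call $d$ the \emph{defect}. Likewise, the lateral Riemann problem with a small
defect $d\in\R$,
\begin{equation}\label{LRP}
Z^+=T_3(\sigma_3)Z^-,\qquad w^-=\omega+d,
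\end{equation}
determines $(\sigma_3,Z^-)$ as a $C^2$ function of $(Z^+,\omega+d)$.

\subsection{The reflection estimate}
Define
\[
R=\frac{\beta_b-\beta_a}{\beta_b+\beta_a}\in(-1,1),\qquad \eta=\frac{1-|R|}4,\qquad
\theta=1-\frac\eta4,
\]
and the weights
\[
e_1^b=1+\eta,\qquad e_3^b=1,\qquad e_1^a=3,\qquad e_3^a=\eta,\qquad e_2^b=e_2^a=1 .
\]

\begin{lemma}\label{reflect}
For $j\in\{1,3\}$ and $\ell\in\{b,a\}$, let $J_j^\ell$ be the jump of $(p,w)$ along
an arc of $S_j$ or $T_j$ of strength $\sigma_j^\ell$, lying sufficiently near
$U_\ell$. Then, for any choice of signs,
\begin{align}
e_1^b|\sigma_1^b|+e_3^a|\sigma_3^a|
&\le\theta\big(e_3^b|\sigma_3^b|+e_1^a|\sigma_1^a|\big)
+C\Big|\sum_{j,\ell}\pm J_j^\ell\Big|,\label{refS}\\
e_3^b|\sigma_3^b|&\le\theta\,e_1^b|\sigma_1^b|+C\big|(J_1^b\pm J_3^b)_w\big|,\label{refW}
\end{align}
where the subscript $w$ denotes the second component.
\end{lemma}

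\begin{proof}
First replace $J_j^\ell$ by $\sigma_j^\ell\pi r_j(U_\ell)$, and absorb the signs into
the strengths. If $J$ is the sum in \eqref{refS}, then \eqref{eig} gives
\[
\sigma_1^b=-R\sigma_3^b-(1-R)\sigma_1^a+O(|J|),\qquad
\sigma_3^a=-(1+R)\sigma_3^b+R\sigma_1^a+O(|J|).
\]
The left side of \eqref{refS} is therefore at most
$(|R|+3\eta)|\sigma_3^b|+(2+3\eta)|\sigma_1^a|+C|J|$. Since $|R|+3\eta=1-\eta$ and
$2+3\eta\le3-\eta$, we obtain \eqref{refS} with $1-\eta/3$ in place of $\theta$. The
same holds for \eqref{refW}, because $(1+\eta)^{-1}\le1-\eta/3$. In neighborhoods of
radius $r$, the linearization errors are $O(r)|\sigma_j^\ell|$. They are absorbed by
the gap between $1-\eta/3$ and $\theta$.
\end{proof}

\section{Front Tracking and the Existence of Entropy Solutions}

\subsection{Construction of the approximations}
Let $0<\eps\le\delta$, set $\mu=\theta^{-1/2}>1$, and choose an integer $N\ge1$ with
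$\mu^{-N}\le\eps$. Take a Lagrangian initial profile in $\D_\delta$ and a slope
$\omega$ satisfying \eqref{wall}, both step functions with finitely many jumps. An
\emph{$\eps$-approximation} $Z$ is piecewise constant, with its sheet on the fixed
line $z=m$. Its other jumps, called \emph{fronts}, are of two kinds.
\begin{itemize}
\item A \emph{moving front} of family $j\in\{1,3\}$ has $Z^+=T_j(\sigma)Z^-$ with
$\sigma\le\eps$, and a speed within $\eps$ of $s_j(\sigma,Z^-)$.
\item A \emph{standing front} has family $2$, speed zero, strength
$\sigma=[Z]\in\R^4$, and defect $[\pi Z]$.
\end{itemize}
The sheet has defect $[\pi Z]$, and the wall has defect $w(x,0+)-\omega(x)$. Each
front carries a positive integer, its \emph{generation}. Fronts of zero strength are
discarded.

Initially, we solve \eqref{RP} at each jump and \eqref{LRP} at the wall, with $d=0$.
Rarefactions are cut into finitely many fronts of strength at most $\eps$, and all
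fronts get generation $1$. The fronts then travel until an \emph{event} occurs. Each
event has a size $I$ and an index $n$, defined as follows, where primes mark the
strengths and generations of the incoming fronts:
\[
\begin{array}{lll}
\text{(a) two fronts meet:}& I=|\sigma'||\sigma''|,& n=n'+n'';\\
\text{(b) a front hits the sheet or the wall:}\quad& I=|\sigma'|,& n=n'+1;\\
\text{(c) $\omega$ jumps:}& I=|\omega(x+)-\omega(x-)|,\quad& n=1.
\end{array}
\]
All events are treated by the same three rules.
\begin{enumerate}
\item Solve \eqref{RP} or \eqref{LRP}, keeping the defect already present at that
point (zero if there is none).
\item In case (a), the outgoing wave of each incoming family \emph{continues} the
incoming front and keeps its generation. If both fronts have the same family, one
with the smaller generation is continued. If the outgoing wave is a rarefaction
stronger than $\eps$, only its outermost part of strength $\eps$ is the
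continuation. In all cases, every other outgoing front is \emph{new} and has
generation $n$, with rarefactions cut as before.
\item If $n>N$, the new moving fronts are not emitted. Their jumps are merged into
the sheet, the wall, or a standing front at the point of the event.
\end{enumerate}
Rule (3) makes sense because the continued moving fronts are the outermost ones.

Initially and after each event, we choose the speeds of the moving fronts
generically, and as close to $s_j(\sigma,Z^-)$ as we please. Then only one event
occurs at a time, and fronts issuing from one point separate. Adjacent rarefaction
fronts of one family also diverge, since
$\lambda_j(Z^-)<s_j(\sigma,Z^-)<\lambda_j(Z^+)$ for each of them.

\begin{lemma}\label{inter}
At an event, the strength of a continued front is the sum of the incoming strengths
of its family, up to $O(I)$. The new fronts, emitted or not, have total strength
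$O(I)$. The jump across the sheet changes by $O(I)$.
\end{lemma}

\begin{proof}
In cases (b) and (c), this is the Lipschitz dependence of the solutions of
\eqref{RP}--\eqref{LRP} on their data. In case (a), the outgoing strength in each
family minus the incoming sum is a $C^2$ function of $(\sigma',\sigma'')$. Since the
defect is kept, it vanishes when $\sigma'=0$ or $\sigma''=0$, and hence is $O(I)$.
The incoming sum in a moving family is at most $\eps$, because two rarefaction
fronts of that family never meet. Thus the part cut off by rule (2) is also $O(I)$,
and so is the change made by rule (3).
\end{proof}

\subsection{The Glimm functional}
To a front $\alpha$ of family $j_\alpha$ and generation $n_\alpha$ in the layer
$\ell\in\{b,a\}$, we assign $b_\alpha=e_{j_\alpha}^\ell\mu^{n_\alpha}|\sigma_\alpha|$.
With a large constant $K$, set
\[
\mathcal V=\sum_\alpha b_\alpha+K\TV\big(\omega;(x,\infty)\big),\qquad
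\mathcal Q=\sum_{\substack{\alpha\text{ below }\alpha'\\ j_\alpha\ge j_{\alpha'}}}
b_\alpha b_{\alpha'},\qquad
\mathcal G=\mathcal V+K\mathcal Q .
\]

\begin{lemma}\label{glimm}
For small $\delta$, the approximation exists for all $x$ and has finitely many
events. At each event, $\Delta\mathcal G\le-C^{-1}\mu^nI$. Moreover,
$\mathcal G\le C\delta$, $Z(x)\in\D_{C\delta}$, $\|Z(x)-Z(x')\|\le C|x-x'|$, and the
moduli of all the defects have sum at most $\eps$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal V\le1$, and that the defects and the distances to the
background states are small, before an event. Note that $\mu^nI\le C\mathcal V$.
Lemma \ref{inter} gives
\[
\begin{array}{lll}
\text{(a)}&\Delta\mathcal V\le C\mu^nI,
&\Delta\mathcal Q\le(C\mathcal V-C^{-1})\mu^nI;\\[1mm]
\text{(c)}&\Delta\mathcal V\le(C-K)I,\qquad&\Delta\mathcal Q\le C\mathcal VI.
\end{array}
\]
In (a), we used that the incoming pair is counted in $\mathcal Q$, while two
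continued fronts have exchanged places and are not.

In case (b), the defect is kept by rule (1). Hence the incoming and outgoing waves
have the same total jump of $(p,w)$ at the sheet, or of $w$ at the wall. By Lemma
\ref{reflect}, the outgoing $b_\alpha$ have sum at most $\mu\theta=\sqrt\theta$ times
the incoming one. Thus $\Delta\mathcal V\le-C^{-1}\mu^nI$ and
$\Delta\mathcal Q\le C\mathcal V\mu^nI$.

Fix $K$ large. For small $\mathcal V$, we get $\Delta\mathcal G\le-C^{-1}\mu^nI$ in
all cases. Initially $\mathcal G\le C\delta$. Consequently, $\mathcal G\le C\delta$
persists, and $\sum\mu^nI\le C\delta$ over all past events. The jump across the sheet
has then changed by $O(\delta)$. Since $Z=U_a$ for large $z$, it follows that
$Z(x)\in\D_{C\delta}$. Defects change only under rule (3), and then by $O(I)$, so
their sum is at most $C\mu^{-N}\delta\le\eps$. This closes the induction. The
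Lipschitz bound in $x$ follows from the bounds on the variation and on the speeds.

Finally, regard a front and its continuations as one front. Two fronts meet at most
once, and a front ends when it hits the sheet or the wall. If there are finitely
many fronts of generation less than $n$, there are thus finitely many events of index
$n$, and finitely many fronts of generation $n$. Moving fronts have generation at
most $N$. Standing fronts arise initially or from two moving ones, so they have
generation at most $2N$. Hence $n\le3N$ at every event.
\end{proof}

\begin{theorem}\label{exist}
For small $\delta$, every wall satisfying \eqref{wall} and every
$\overline U\in\D_\delta$ admit a global entropy solution with $U(x)\in\D_{C\delta}$.
Its sheet is a Lipschitz streamline.
\end{theorem}

\begin{proof}
Approximate the Lagrangian data in $L^1$, keeping $m$ fixed, and approximate $\omega$
uniformly, by step functions obeying the same bounds. By Lemma \ref{glimm} and
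Helly's theorem, a subsequence of the $\eps$-approximations converges in
$L^1_{\rm loc}$ for every $x$, as $\eps\to0$.

The error in the Rankine--Hugoniot conditions is $O(\eps|\sigma|)$ at a moving front.
At a standing front or at the sheet it is $O(|d|)$, because $\mathcal H$ depends only
on $\pi Z$. These errors and the wall defect have sum $O(\eps)$. Also $S_x\ge0$ for
each approximation, since only shocks contribute to $S_x$. We may therefore pass to
the limit in the weak form of \eqref{lag}, in which the boundary condition reads
$\iint(\tau\phi_x-w\phi_z)\dd z\dd x=\int\omega\,\phi(x,0)\dd x$. Lemma
\ref{transform} concludes the proof. The sheet is $y=Y(x,m)$.
\end{proof}

\section{The Lyapunov Functional for Two Flows with a Common Sheet}

Let $Z$ and $\tilde Z$ be approximations with parameters at most $\eps$, slopes
$\omega$ and $\tilde\omega$, and \emph{the same mass flux $m$}. At every point, their
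states are then $O(\delta)$ apart. Define $q=(q_1,q_2,q_3)\in\R\times\R^2\times\R$ by
\[
\tilde Z=S_3(q_3)S_2(q_2)S_1(q_1)Z,
\]
and let $s_1<0=s_2<s_3$ be the speeds of these three jumps. By the inverse function
theorem, $q$ is a smooth function of the two states, and $|q|$ is comparable to
$|Z-\tilde Z|$.

Following \cite{BLY}, let $A_i(z)$ be the sum of $|\sigma|$ over these fronts:
\begin{itemize}
\item the fronts of $Z$ and $\tilde Z$ of family greater than $i$ below $z$, and of
family less than $i$ above $z$;
\item if $i\ne2$ and $q_i(z)\ge0$, the $i$-fronts of $\tilde Z$ below $z$ and those of
$Z$ above $z$;
\item if $i\ne2$ and $q_i(z)<0$, the $i$-fronts of $Z$ below $z$ and those of
$\tilde Z$ above $z$.
\end{itemize}
The sheet is not a front and is not counted. In the layer $\ell$, put
$\hat e_i=e_i^\ell/|\lambda_i(U_\ell)|$ for $i=1,3$, and $\hat e_2=1$. Fix a time $t$
and $-\infty\le z_1<z_2\le\infty$. For $x\ge t$, define
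\begin{gather*}
\mathcal I(x)=\big(z_1+\Lambda(x-t),\,z_2-\Lambda(x-t)\big)\cap(0,\infty),\\
\Phi(x)=\sum_{i=1}^3\int_{\mathcal I(x)}\hat e_iW_i|q_i|\dd z,\qquad
W_i=1+\kappa_1A_i+\kappa_2(\mathcal G+\tilde{\mathcal G}).
\end{gather*}
We shall choose $\kappa_1$ large, then $\kappa_2$ large, and then $\delta$ small. In
particular, we may assume that $\kappa_1\delta\le1$, that $\kappa_1|\sigma|\le1$ for
every front, and that
\begin{equation}\label{weights}
1\le W_i\le\min(2,\theta^{-1}).
\end{equation}
Thus $\Phi(x)$ is comparable to $\|Z(x)-\tilde Z(x)\|_{L^1(\mathcal I(x))}$. In the
next section, the constants $C$ do not depend on $\kappa_1$ or $\kappa_2$.

\section{The $L^1$--Estimates for a Common Sheet}

\subsection{Estimates at the weak fronts}
For a front of $Z$ or $\tilde Z$ with speed $\dot z$, set
\[
E_i=\big[W_i|q_i|(s_i-\dot z)\big],\qquad E=\sum_i\hat e_iE_i .
\]
Coinciding fronts of $Z$ and $\tilde Z$ are treated as two consecutive jumps. The
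next lemma is the basic estimate of \cite{BLY}. As there, the proof rests on locating
the zeros of smooth functions.

\begin{lemma}\label{BLY}
If $\kappa_1$ is large, then $E\le C\eps|\sigma|$ at a moving front of strength
$\sigma$, and $E\le C|d|$ at a standing front with defect $d$.
\end{lemma}

\begin{proof}
Let the front have family $j$ and belong to $\tilde Z$. For a front of $Z$, the same
proof applies to $Z=S_1(-q_1)S_2(-q_2)S_3(-q_3)\tilde Z$, since the order of the three
curves is never used.

On the two sides of the front, write $W_i^\pm|q_i^\pm|=N_i^\pm(q_i^\pm)$. The weight
depends on $q_i$ only through its sign, so the functions $N_i^\pm$ are positively
homogeneous and $2$-Lipschitz. Keeping these functions fixed, we may assume that
\[
\tilde Z^+=S_j(\sigma)\tilde Z^-,\qquad\dot z=s:=s_j(\sigma,\tilde Z^-),
\]
with $S_2(\xi)$ in place of $S_j(\sigma)$ for a standing front $\sigma=(d,\xi)$. This
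changes $E$ by $O(\eps|\sigma|)$ or $O(|d|)$, respectively. Put
\[
f_i^\pm=q_i^\pm(s_i^\pm-s),\qquad D=\sum_{i\ne j}|q_i^-|,\qquad
\Pi=\begin{cases}q_j^-(q_j^-+\sigma),&j\ne2,\\0,&j=2,\end{cases}\qquad
\Theta=|\sigma|(D+|\Pi|).
\]

\emph{Step 1.} We claim that
\begin{equation}\label{key}
f_i^+-f_i^-=O(\Theta)\ \text{ for all }i,\qquad
q_j^+-q_j^--\sigma=O(\Theta)\ \text{ if }j\ne2 .
\end{equation}
The left sides are smooth functions of $Z$, $q^-$, and $\sigma$ that vanish for
$\sigma=0$. Setting $q_i^-=0$ for all $i\ne j$ changes them by $O(|\sigma|D)$, so we
may assume that $D=0$. If $j=2$, all the $f_i^\pm$ are then zero. If $j\ne2$, the left
sides also vanish when $q_j^-=0$ or $q_j^-=-\sigma$. Indeed, $Z$ is then one of
$\tilde Z^\pm$ and is joined to the other by the front itself. A smooth function
vanishing on these three lines is a smooth multiple of
$\sigma q_j^-(q_j^-+\sigma)$. This proves \eqref{key}.

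\emph{Step 2: $i\ne j$.} Here $s_i^\pm-s$ is bounded away from zero and has the sign
$\varsigma=\sgn(i-j)$. By the definition of $A_i$, we have
$N_i^+-N_i^-=-\varsigma\kappa_1|\sigma|\,|\cdot|$. Hence
\[
E_i=\varsigma\big(N_i^+(\varsigma f_i^+)-N_i^-(\varsigma f_i^-)\big)
\le-C^{-1}\kappa_1|\sigma||q_i^-|+C\Theta .
\]

\emph{Step 3: $i=j$.} If $j=2$, then $E_j=0$. For $j\ne2$, we show that
\begin{equation}\label{diag}
E_j\le-C^{-1}\kappa_1|\sigma||\Pi|+C\Theta+C\eps|\sigma| .
\end{equation}
By \eqref{key}, we may replace $q_j^+$ by $q_j^-+\sigma$ at a cost $O(\Theta)$. Then
$\Pi=q_j^-q_j^+$ and, with $\sgn0=1$,
\[
E_j=\Gamma f_j^-+O(\Theta),\qquad\Gamma=W_j^+\sgn q_j^+-W_j^-\sgn q_j^- .
\]
We have $s_j^-=s_j(-q_j^-,\tilde Z^-)+O(D)$. Genuine nonlinearity and the mean value
theorem give
\[
f_j^-=-\nu\Pi+O(|q_j^-|D),\qquad C^{-1}\le\nu\le C .
\]
If $q_j^+$ and $q_j^-$ have the same sign, then $\Gamma=\kappa_1|\sigma|$, $\Pi\ge0$,
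and $\kappa_1|q_j^-|\le C$. This gives \eqref{diag}. Otherwise, $\Pi\le0$ and
$|q_j^\pm|\le|\sigma|$, so that $E_j=\Gamma\nu|\Pi|+O(\Theta)$. For $\sigma<0$, we have
$\Gamma\le-2$. For $0<\sigma\le\eps$, we have $|\Pi|\le\eps|\sigma|$. Since
$\kappa_1|\sigma|\le1$, both cases give \eqref{diag}.

Summing, we find that $E$ is at most $(C-C^{-1}\kappa_1)\Theta$ plus the stated error.
\end{proof}

\subsection{Evolution of the Lyapunov functional}

\begin{proposition}\label{common}
For two approximations as in \S4 and $x\ge t$,
\begin{equation}\label{L1}
\|Z(x)-\tilde Z(x)\|_{L^1(\mathcal I(x))}\le C\|Z(t)-\tilde Z(t)\|_{L^1(\mathcal I(t))}
+C\int_t^x\big(|\omega-\tilde\omega|+\eps\big).
\end{equation}
If $\mathcal I(t)=(z_1,z_2)$ and its translate by $\zeta$ lie in one layer, then
\eqref{L1} also holds for $\tilde Z(x,z)=Z(x,z+\zeta)$, with $\tilde\omega=\omega$.
\end{proposition}

\begin{proof}
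At an event, $A_i$ increases by at most $CI$, by Lemma \ref{inter}, while
$\mathcal G+\tilde{\mathcal G}$ decreases by at least $C^{-1}I$. For large $\kappa_2$,
no weight increases, and neither does $\Phi$.

Between events, let $F=\sum_i\hat e_iW_i|q_i|s_i$. We differentiate $\Phi$ and add the
telescoping sum of the jumps of $F$. This gives, for almost every $x$,
\[
\Phi'\le\sum_{\text{fronts in }\mathcal I(x)}E\ +\ F(0+)\ +\ \big(F(m+)-F(m-)\big).
\]
The last two terms occur only if $\mathcal I(x)$ reaches the wall or contains the
sheet, respectively. The moving endpoints give nonpositive terms, since
$|s_i|\le\Lambda$, and these have been dropped. By Lemmas \ref{glimm} and \ref{BLY},
the sum over the fronts is at most $C\eps$.

Since $s_2=0$, only $q_1$ and $q_3$ appear in $F$. For $i=1,3$, we have
$\hat e_i|s_i|=(1+O(\delta))e_i^\ell$, and $W_i\to1$ uniformly as $\delta\to0$. For
small $\delta$, it follows that
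\[
F\le\mu\big(e_3^\ell|q_3|-\theta e_1^\ell|q_1|\big)\qquad\text{in the layer }\ell .
\]
The contact jump $q_2$ does not change $(p,w)$. Hence the $(p,w)$-jumps of $q_1$ and
$q_3$ add up to $\pi\tilde Z-\pi Z$. Up to the defects, this vector is the same on both
sides of the sheet, and its second component at the wall is $\tilde\omega-\omega$.
Lemma \ref{reflect} now yields
\[
F(m+)-F(m-)\le C\eps,\qquad F(0+)\le C\big(|\omega-\tilde\omega|+\eps\big).
\]
Integration proves \eqref{L1}. For a translate, the proof is the same, and the wall
and sheet terms are absent.
\end{proof}

\section{The Lipschitz Semigroup of Solutions}

We now let the mass flux vary. Approximations may start at any time $t\ge0$, and
$U^\eps(x)$ denotes the physical profile of an $\eps$-approximation with slope
$\omega^\eps$.

\begin{theorem}\label{main}
There are $\delta_0>0$ and $C$, depending only on $\gamma$, $U_b$, and $U_a$, with the
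following property. Let $\delta\le\delta_0$, let the wall satisfy \eqref{wall}, and
let $\overline U\in\D_\delta$. If $\eps\to0$, $U^\eps(t)\to\overline U$ in $L^1$, and
$\omega^\eps\to\omega$ uniformly, then $U^\eps(x)$ converges in $L^1$, locally
uniformly in $x\ge t$. The limit $P_{x,t}\overline U\in\D_{C\delta}$ is an entropy
solution and is independent of all choices. Moreover,
\begin{gather}
P_{t,t}={\rm Id},\qquad P_{x,t'}P_{t',t}=P_{x,t}\qquad(t\le t'\le x),\label{group}\\
\|P_{x,t}\overline U-\tilde P_{x',t}\overline V\|\le
C\Big(\|\overline U-\overline V\|+|x-x'|+\int_t^x|\omega-\tilde\omega|\Big)\label{lip}
\end{gather}
for all $\overline U,\overline V\in\D_\delta$ and $x,x'\ge t$. Here $\tilde P$ belongs
to any wall whose slope $\tilde\omega$ satisfies \eqref{wall}.
\end{theorem}

\begin{proof}
By \eqref{equiv}, we may measure distances in either system of coordinates.

\emph{Step 1: Equal mass fluxes.} At first, use only approximations with the same mass
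flux as $\overline U$. By \eqref{L1} with $\mathcal I=(0,\infty)$, they form a Cauchy
family. This defines $P_{x,t}\overline U$, which is an entropy solution by the proof of
Theorem \ref{exist}. Estimate \eqref{L1} passes to the limit, with $\eps=0$. Together
with Lemma \ref{glimm}, it gives \eqref{lip} for data with equal mass fluxes. To prove
\eqref{lip} in general, it remains to show that $P=P_{x,t}$ satisfies
\begin{equation}\label{lip0}
\|P\overline U-P\overline V\|\le C\|\overline U-\overline V\|
\end{equation}
when $\overline U$ and $\overline V$ have mass fluxes $m<\tilde m$.

\emph{Step 2: Nearly equal mass fluxes.} Suppose that $k=\tilde m/m\le1+\delta$. Let
$\mathcal M$ act on physical profiles by applying \eqref{MP} beneath the sheet. On
Lagrangian profiles with mass flux $m$, this means
\[
(\mathcal MZ)(z)=\begin{cases}Z(z/k)+(0,0,-\ln k,2\ln k),&z<km,\\
Z(z-km+m),&z>km.\end{cases}
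\]
Substitution \eqref{MP} divides the first three components of $\mathcal W$ by $k$ and
the last by $k^2$. It fixes $\mathcal H$, whose last component is zero. It therefore
maps wave curves to wave curves, keeps their strengths, and multiplies their speeds by
$k$, as does the dilation of $z$. Being a translation that fixes $(p,w)$, it also
preserves the strengths of standing fronts and all defects. By uniqueness in
\eqref{RP}--\eqref{LRP}, $\mathcal M$ commutes with the rules of \S3.1. Thus it maps an
$\eps$-approximation with speed errors below $\eps/2$ to an $\eps$-approximation. In
the limit,
\[
P\mathcal M\overline U=\mathcal MP\overline U .
\]
In any profile $U$ with mass flux $m$, the lower layer has thickness at most $Cm$. By
\eqref{equiv},
\[
\|\mathcal MU-U\|\le C(k-1)m=C(\tilde m-m)\le C\|\overline U-\overline V\| .
\]
We use this for $U=\overline U$ and for $U=P\overline U$. The profiles
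$\mathcal M\overline U\in\D_{C\delta}$ and $\overline V$ have the same mass flux, so
Step 1 gives
\[
\|P\overline U-P\overline V\|
\le\|P\overline U-\mathcal MP\overline U\|+C\|\mathcal M\overline U-\overline V\|
\le C\|\overline U-\overline V\| .
\]

\emph{Step 3: Arbitrary mass fluxes.} Let $Z$ and $\tilde Z$ be the Lagrangian data.
Choose $m=m_0<\dots<m_L=\tilde m$ with $m_{i+1}/m_i\le1+\delta$. Let $Z^i$ equal
$\tilde Z$ on $(0,m_i)$ and $Z$ on $(m_i,\infty)$. Then $Z^i\in\D_{4\delta}$ has mass
flux $m_i$. Step 1 or Step 2 applies to each consecutive pair in the list
$Z,Z^0,\dots,Z^L,\tilde Z$. The distances between these pairs add up to exactly
$\|Z-\tilde Z\|$. This proves \eqref{lip0}, and hence \eqref{lip}.

\emph{Step 4: Convergence and composition.} Take any $\eps$-approximation, and compare
it by \eqref{L1} with finer ones that start from its profile at a time $t'$. We obtain
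\begin{equation}\label{err}
\|U^\eps(x)-P_{x,t'}U^\eps(t')\|\le C\big(\eps+\sup|\omega^\eps-\omega|\big)(x-t').
\end{equation}
With $t'=t$, this and \eqref{lip} show that all the approximations converge to
$P_{x,t}\overline U$, whatever their mass fluxes. Letting $\eps\to0$ for general $t'$
then gives \eqref{group}.
\end{proof}

\begin{remark}\label{domain}
For a curved wall, the semigroup property has to be understood as \eqref{group}, since
the problem is not autonomous. Also, $\D_\delta$ itself need not be invariant, since a
corner of the wall creates waves. The domains
$\D(x)=\bigcup_{t\le x}P_{x,t}\D_\delta$ are carried into one another by $P$, and
$\D_\delta\subset\D(x)\subset\D_{C\delta}$. On pairs with $\overline U\in\D(t)$, the maps
$(t,\overline U)\mapsto(t+x,P_{t+x,t}\overline U)$ form a uniformly Lipschitz semigroup
in the literal sense. By \eqref{lip}, it extends to the $L^1$--closure of its domain.
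\end{remark}

\section{Uniqueness among Viscosity Solutions}

We follow Bressan \cite{B95,B00}, and use the form of the definition given in
\cite{BB}. Both definitions below refer to the physical plane.

\begin{definition}\label{visc}
An $L^1$--continuous map $U:[0,X]\to\D_\delta$ is a \emph{viscosity solution} if there
are constants $\lambda_0$ and $C_0$ such that the following hold at each $x_0\in[0,X)$.
\begin{itemize}
\item[(V1)] For $y_0\ge g(x_0)$, let $U^\sharp$ be the Riemann solution centered at
$(x_0,y_0)$ with data $U(x_0,y_0\pm)$. At the wall, take the lateral Riemann solution
with slope $\omega(x_0)$. Then, for every $\lambda>0$, integrating where both functions
are defined,
\[
\int_{|y-y_0|<\lambda h}|U-U^\sharp|(x_0+h,y)\dd y=o(h)\qquad\text{as }h\downarrow0 .
\]
\item[(V2)] Let $J_0=(y_1,y_2)$ be a bounded interval in one layer at time $x_0$, and
let $y_0\in J_0$. Let $A$ be the matrix $DH\,(DW)^{-1}$ at $U(x_0,y_0)$. Let $W^\flat$
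solve $W^\flat_x+AW^\flat_y=0$ with $W^\flat=W(U)$ at $x_0$. Then, for
$J_h=(y_1+\lambda_0h,y_2-\lambda_0h)$,
\[
\limsup_{h\downarrow0}\frac1h\int_{J_h}|W(U)-W^\flat|(x_0+h,y)\dd y
\le C_0\TV\big(U(x_0,\cdot);J_0\big)^2 .
\]
\end{itemize}
\end{definition}

Intervals containing the sheet may be added in (V2) without affecting what follows.
For them, the variation is bounded below, while the left side is bounded for any
$L^1$--Lipschitz map.

\begin{definition}
A \emph{standard Riemann semigroup} is a family of maps
$\mathcal R_{x,t}:\mathcal E(t)\to\mathcal E(x)$ between sets of profiles with these
properties. It is jointly continuous, is uniformly $L^1$--Lipschitz in the data, and
satisfies \eqref{group}. For step data $\overline U$, the profile
$\mathcal R_{t+h,t}\overline U$ agrees, up to $o(h)$ in $L^1$, with the one assembled
from the Riemann and lateral Riemann solutions.
\end{definition}

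The allowance $o(h)$ is needed for walls that are not polygonal.

\begin{lemma}\label{traj}
Every trajectory of $P$ satisfies {\rm(V1)} and {\rm(V2)}.
\end{lemma}

\begin{proof}
(V1) Let $y_0=Y(x_0,z_0)$, and let $Z^\sharp$ be the Lagrangian form of $U^\sharp$.
Take data equal to $Z(x_0,z_0\pm)$ on the two sides of $z_0$ nearby, and equal to the
background with the same $m$ elsewhere. Take the constant slope $\omega(x_0)$. For a
short time independent of $\eps$, the resulting approximations have no events, and they
converge to $Z^\sharp$ near $z_0$. Thus \eqref{L1} gives
\[
\int_{|z-z_0|<\lambda h}|Z-Z^\sharp|(x_0+h,z)\dd z=o(h)\qquad\text{for every }\lambda .
\]
The functions $h^{-1}(Y(x_0+hx,z_0+hz)-y_0)$ are uniformly Lipschitz and vanish at the
origin. Their gradients $(w,\tau)$ converge in $L^1_{\rm loc}$ to those given by
$Z^\sharp$. They therefore converge locally uniformly to the coordinate map of
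$Z^\sharp$, and (V1) follows by changing variables.

(V2) Let $T=\TV(U(x_0,\cdot);J_0)$, and let $(z_1,z_2)$ correspond to $J_0$. Apply the
last statement of Proposition \ref{common} on $(z_1,z_2-\zeta)$, and let $\eps\to0$.
Dividing by $\zeta$ and letting $\zeta\downarrow0$, we find that $Z(x_0+h)$ has
variation at most $CT$ on $(z_1+\Lambda h,z_2-\Lambda h)$. For large $\lambda_0$, the
image of this interval contains $J_h$. Since $U$ is $L^1$--Lipschitz in $x$, the mean of
$|U-U(x_0,y_0)|$ over $J_h$ is at most $T+o(1)$. Hence its supremum is at most
$CT+o(1)$. Now
\[
(\partial_x+A\partial_y)\big(W(U)-W^\flat\big)=-\partial_y\big(H(U)-AW(U)\big),
\]
and $H-AW$ has zero derivative at $U(x_0,y_0)$. At time $x_0+h$, the right side is thus
a measure of mass at most $C(T+o(1))T$ on $J_h$. We diagonalize $A$ and integrate along
its characteristics to obtain (V2).
\end{proof}

We also use the error formula of \cite{B95}. Let $\mathcal R$ be jointly continuous,
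satisfy \eqref{group}, and have Lipschitz constant $L$. Let $U$ be a continuous curve in
its domains. If
$\limsup_{h\downarrow0}h^{-1}\|U(x+h)-\mathcal R_{x+h,x}U(x)\|\le e$ for all but
finitely many $x$, then
\begin{equation}\label{formula}
\|U(X)-\mathcal R_{X,t}U(t)\|\le Le(X-t).
\end{equation}
Indeed, $x\mapsto\|\mathcal R_{X,x}U(x)-\mathcal R_{X,t}U(t)\|$ is continuous, and its
upper right derivative is at most $Le$ at those $x$.

\begin{theorem}\label{unique}
Let $\delta$ be small, and let the wall satisfy \eqref{wall}.
\begin{itemize}
\item[(a)] A continuous map $U:[0,X]\to\D_\delta$ is a viscosity solution if and only if
$U(x)=P_{x,0}U(0)$ for all $x$.
\item[(b)] $P$ is a standard Riemann semigroup. Every standard Riemann semigroup whose
domains contain $\D_{C\delta}$ coincides with $P$ on $\D_\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) One direction is Lemma \ref{traj}. Conversely, let $U$ be a viscosity solution, and
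fix $x_0$ and $\zeta>0$. Both $U$ and $x\mapsto P_{x,x_0}U(x_0)$ satisfy (V1)--(V2) at
$x_0$, with the same comparison functions. Divide any bounded range of heights by
finitely many points, including the wall and the sheet, so that $U(x_0)$ has variation
at most $\zeta$ on each open subinterval. Use (V1) at the points and (V2) on the
subintervals. The squares of the variations have sum $O(\zeta)$, and $\zeta$ is
arbitrary. Hence
\begin{equation}\label{local}
\|U(x_0+h)-P_{x_0+h,x_0}U(x_0)\|_{L^1(0,r')}=o(h)\qquad\text{for every }r'>0 .
\end{equation}

Given $r>0$, we have, for all large $r'$ and all data whose sheets lie below $r'$,
\[
\|P_{X,t}\overline U-P_{X,t}\overline V\|_{L^1(0,r)}
\le C\|\overline U-\overline V\|_{L^1(0,r')}\qquad(0\le t\le X).
\]
To see this, replace $\overline V$ by $\overline U$ above the height $r'$. This keeps its
mass flux and, by \eqref{L1}, does not alter $P_{X,t}\overline V$ on $(0,r)$. Then apply
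\eqref{lip}.

The sheets of $U(x)$ have bounded height on $[0,X]$, by continuity. Thus \eqref{local}
shows that the continuous curve $x\mapsto P_{X,x}U(x)$ has right derivative zero in
$L^1(0,r)$, for every $r$. It is constant, so $U(X)=P_{X,0}U(0)$. The same argument
applies to any smaller $X$.

(b) For step data, \eqref{L1} shows that the solution at time $t+h$ is unchanged outside
$O(h)$--neighborhoods of the jumps and of the wall. Inside them, (V1) applies. So $P$,
on the domains of Remark \ref{domain}, is a standard Riemann semigroup. If $\mathcal R$
is another, then $\mathcal R_{x+h,x}$ and $P_{x+h,x}$ differ by $o(h)$ on the step
function $U^\eps(x)$. By \eqref{err}, formula \eqref{formula} applies to $U^\eps$ with
$e=C(\eps+\sup|\omega^\eps-\omega|)$. Letting $\eps\to0$ gives $\mathcal R=P$ on
$\D_\delta$.
\end{proof}

\begin{remark}
Front tracking in the physical plane, which is the method of \cite{CK}, has the same
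limit. Let $U^\vartheta$ be piecewise constant with finitely many polygonal fronts and
with profiles in $\D_\delta$, over polygonal walls satisfying \eqref{wall}. Define the
error of a front as the $L^1$--distance, after unit time, between the travelling jump
and its exact Riemann solution. Define the error at the wall in the same way. Suppose
that the scheme is consistent, in the sense that these errors have sum at most
$e_\vartheta\to0$ away from the interaction times. Apply Theorem \ref{unique}(b) and
\eqref{formula} to the polygonal wall, and then use \eqref{lip}. This gives
\[
\|U^\vartheta(x)-P_{x,0}\overline U\|\le C\Big(\|U^\vartheta(0)-\overline U\|
+e_\vartheta x+\int_0^x|\omega^\vartheta-\omega|\Big).
\]
Hence the whole family converges as its data and its wall slopes do.
\end{remark}

\end{document}
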